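\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Length orthospectrum of nonsmooth convex bodies on flat tori}
\author{Claude}
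\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang, L\'eautaud and Rivi\`ere attached an Epstein zeta function to the geodesics of a flat torus that are orthogonal to two smooth, positively curved convex bodies, and continued it meromorphically to $\C$. We determine what becomes of this theorem without its hypotheses. For arbitrary compact convex sets of $\R^d$, the untwisted function continues to $\Re(s)>d-3$, with residues given by intrinsic volumes. For support functions of class $\cC^r$, $r\geq2$, it continues to $\Re(s)>d-1-\min\{r+1,rd/(d-1)\}$. Both lines are natural boundaries for generic bodies. We also find the optimal half-planes for the twisted functions, and show that locally uniform continuation to the whole plane characterizes the convex sets with smooth support function.
\end{abstract}

\maketitle

\section{Introduction}

The lengths of the geodesics of a flat torus that join two convex bodies orthogonally form the length orthospectrum of these bodies. For smooth bodies of positive curvature, Dang, L\'eautaud and Rivi\`ere \cite{DLR22} showed that the Dirichlet series of this spectrum is meromorphic on $\C$, and they read intrinsic volumes off its residues. In this article we find how far the series continues when smoothness and curvature are weakened or dropped.

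Throughout, $d\geq2$, $\Gamma=2\pi\Z^d$ and $\T^d=\R^d/\Gamma$. A \emph{convex set} is a nonempty compact convex subset of $\R^d$. It may have corners, flat pieces or empty interior. Its support function is $h_K(x)=\max_{y\in K}x\cdot y$.

\begin{defi}\label{d:ortho}
An \emph{orthogeodesic} from a convex set $K_1$ to a convex set $K_2$ is the projection to $\T^d$ of a segment $[x_1,x_2+\lambda]$ of positive length, with $x_i\in K_i$ and $\lambda\in\Gamma$, whose direction $\theta$ is an outward normal of $K_1$ at $x_1$, while $-\theta$ is an outward normal of $K_2$ at $x_2$.
\end{defi}

Such a segment exists if and only if $\lambda\notin K_1-K_2$, and its length is the distance from $\lambda$ to $K_1-K_2$. It is unique if one of the sets is strictly convex. Otherwise there may be a family of parallel segments, and we choose any one of them. We call $\gamma_\lambda$ the resulting orthogeodesic and $\ell(\gamma_\lambda)$ its length.

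\subsection{Epstein zeta functions of arbitrary convex sets}
Let $\beta=b\cdot dx+df$ be a closed one-form, with $b\in\R^d$ and $f\in\cC^\infty(\T^d,\R)$, and fix $T_0>0$. For $\Re(s)>d$, set
\[
\boxed{\zeta_\beta(K_1,K_2,s):=\sum_{\lambda:\ \ell(\gamma_\lambda)>T_0}e^{i\int_{\gamma_\lambda}\beta}\,\ell(\gamma_\lambda)^{-s}.}
\]
Changing $T_0$ adds an entire function. The intrinsic volumes $V_j$ are defined by Steiner's formula $\Vol(K+tB_d)=\sum_j\omega_jV_{d-j}(K)t^j$, where $\omega_j$ is the volume of the unit ball $B_j\subset\R^j$.

\begin{defi}
The function $\zeta_\beta(K_1,K_2,\cdot)$ \emph{continues regularly} to $\{\Re(s)>\sigma\}$ if it extends meromorphically to this half-plane and if, in this half-plane,
\begin{itemize}
\item its poles are simple and belong to $\{1,\dots,d\}$, and there are none when $b\notin\Z^d$;
\item when $\beta=0$, its residue at $j\in\{1,\dots,d\}$ is $(2\pi)^{-d}j\omega_jV_{d-j}(K_1-K_2)$.
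\end{itemize}
\end{defi}

The main results \cite[Th.~1.3 and 1.4]{DLR22} say that one can take $\sigma=-\infty$ if each $K_i$ is a point or has a $\cC^\infty$ boundary of positive curvature. Our first theorem makes no assumption on the sets.

\begin{theo}[Arbitrary convex sets]\label{t:convex}
For all convex sets $K_1,K_2$, the function $\zeta_\beta(K_1,K_2,\cdot)$ continues regularly to $\{\Re(s)>\sigma\}$, where
\[
\boxed{\sigma=d-3\ \text{ if }\beta=0,\qquad \sigma=d-1\ \text{ otherwise}.}
\]
\end{theo}

In dimensions $2$ and $3$, all the residue formulas of \cite[Th.~1.4]{DLR22} therefore hold for all convex sets. For every $d\geq3$, the lengths determine $V_1(K_1-K_2)$ and $V_2(K_1-K_2)$.

\subsection{Convex bodies of finite regularity}
For noninteger $r$, $\cC^r$ denotes the H\"older class. A body with $\cC^r$ boundary of positive curvature, $r\geq 2$, has its support function in $\cC^r(\Sd)$. Put
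\[
\mu(r):=\min\Big\{r+1,\ \frac{rd}{d-1}\Big\}.
\]

\begin{theo}[Finite regularity]\label{t:finite}
Let $2\leq r\leq\infty$ and suppose that $h_{K_1},h_{K_2}\in\cC^r(\Sd)$. Then $\zeta_\beta(K_1,K_2,\cdot)$ continues regularly to $\{\Re(s)>\sigma\}$, where
\[
\boxed{\sigma=d-1-\mu(r)\ \text{ if }\beta=0,\qquad \sigma=d-\mu(r-1)\ \text{ otherwise}.}
\]
Apart from the values of the residues, the same holds for the other orientations of $\partial K_1,\partial K_2$ allowed in \cite{DLR22}, with $T_0$ large.
\end{theo}

The case $r=\infty$ contains the two theorems of \cite{DLR22} quoted above. It is remarked there, without proof, that boundaries of class $\cC^N$ with $N>d$ should give continuation to $\{\Re(s)>d-N\}$. Theorem~\ref{t:finite} proves this, improves it to $d-N-2$ when $\beta=0$, and covers the range $2\leq N\leq d$, in which the exponent changes form.

\subsection{Natural boundaries}
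None of the four abscissae above can be lowered. Let $\cK$ be the space of convex sets with the Hausdorff metric. For $2\leq r<\infty$, let $\cK^r$ be the space of bodies with $\cC^r$ boundary of positive curvature, viewed through support functions as an open subset of $\cC^r(\Sd)$. Both are Baire spaces.

\begin{theo}[Optimality]\label{t:boundary}
Let $\beta=b_1dx_1$ with $b_1\in\R$, possibly zero. Let $\cX=\cK$ and $\sigma$ be as in Theorem~\ref{t:convex}, or let $\cX=\cK^r$ and $\sigma$ be as in Theorem~\ref{t:finite}. For all $K$ in a dense $G_\delta$ subset of $\cX$, the function $\zeta_\beta(K,\{0\},\cdot)$ has no meromorphic extension near any point of the line $\{\Re(s)=\sigma\}$.
\end{theo}

Our last result identifies the individual sets for which the continuation to $\C$ holds in locally uniform form.

\begin{theo}[Continuation to the whole plane]\label{t:converse}
For a convex set $K$, the following are equivalent:
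\begin{enumerate}
\item $h_K\in\cC^\infty(\Sd)$;
\item for all $y\in\R^d$ and $b\in\R^d\setminus\Z^d$, the function $s\mapsto\zeta_{b\cdot dx}(K,\{y\},s)$ extends to an entire function, and the extension is locally bounded in $(y,b,s)$.
\end{enumerate}
If $K$ is a body with $\cC^2$ boundary, they hold if and only if $\partial K$ is $\cC^\infty$ with positive curvature.
\end{theo}

\subsection{Related results}

\subsubsection{Orthospectra on flat tori}
The closest work is \cite{DLR22}, summarized in \cite{DLR23}. We take from it the description of orthogeodesics by lattice points \cite[App.~A]{DLR22}, and the observation that, after integration in time, a Fourier mode only sees the directions almost orthogonal to it. The later article \cite{DGLR25} strengthens the hypotheses to analyticity and continues Poincar\'e series across the imaginary axis. Both papers use currents and the geodesic flow, whereas we work directly with the distance to $K_1-K_2$.

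\subsubsection{Other Dirichlet series}
Series attached to lattice points in domains with corners go back to Hecke and to Hardy and Littlewood; see \cite{DI04}. The tropical zeta function of \cite{KLS26} is also studied for boundaries of finite regularity, but it is a different object.

\subsubsection{Numerical integration and gap series}
The directions of the orthogeodesics of length at most $R$ miss bands of width $R^{-1}$, and caps of radius $R^{-d/(d-1)}$. These two kinds of gaps account for the two terms in $\mu$. Hiding a perturbation in such gaps is the classical method of fooling functions from numerical integration; see for instance \cite[Th.~2.14]{BCC10}. We pass from these perturbations to natural boundaries with the two-constants theorem, in the spirit of Ostrowski's proof of the Hadamard gap theorem. The proof of Theorem~\ref{t:converse} uses Fourier transforms of homogeneous distributions, a standard tool in convex geometry \cite{Kol05}.

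\subsection{Organization of the article}
Section~\ref{s:background} collects facts from convex geometry. Section~\ref{s:mellin} reduces the continuation to an estimate on smoothed lattice sums. Sections~\ref{s:convex} to~\ref{s:converse} prove the four theorems in order.

\subsection{Comments on generalizations}
Theorem~\ref{t:boundary} covers the untwisted function, as well as integral and nonintegral twists, but we do not determine the optimal abscissa for every individual form $\beta$. We do not know whether local boundedness can be omitted in Theorem~\ref{t:converse}, nor whether the lengths determine $V_j$, $3\leq j\leq d-1$, for arbitrary convex sets. We only treat the Euclidean metric, and not the Finsler metrics also considered in \cite{DLR22}.

\section{Background on convex geometry}\label{s:background}

\subsection{Normal coordinates}
We refer to \cite[Ch.~1, 2 and 4]{Sch14} for the facts in this paragraph. The subdifferential $\partial h_K(\theta)$ is the set of points of $K$ at which $\theta$ is an outward normal. It is homogeneous of degree $0$. Let $p_K(x)$ be the point of $K$ nearest to $x$, and put
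\[
z_K(x)=x-p_K(x),\qquad \ell_K(x)=|z_K(x)|,\qquad \theta_K(x)=z_K(x)/\ell_K(x)\quad(x\notin K).
\]
For $x\notin K$, the triple $(p_K,\ell_K,\theta_K)(x)$ is the only solution $(p,t,\theta)$ of
\begin{equation}\label{e:normal}
x=p+t\theta,\qquad t>0,\quad\theta\in\Sd,\quad p\in\partial h_K(\theta).
\end{equation}
In particular,
\begin{equation}\label{e:local}
h_{K'}=h_K\text{ near }\theta_K(x)\quad\Longrightarrow\quad z_{K'}(x)=z_K(x).
\end{equation}

If $K=K_1-K_2$, then $\partial h_K=\partial h_{K_1}+\partial h_{-K_2}$. Hence $\gamma_\lambda$ has length $\ell_K(\lambda)$ and direction $\theta=\theta_K(\lambda)$, and its endpoints satisfy $x_1\in\partial h_{K_1}(\theta)$ and $-x_2\in\partial h_{-K_2}(\theta)$. With $\varphi(x)=b\cdot x+f(x)$,
\begin{equation}\label{e:holonomy}
\int_{\gamma_\lambda}\beta=b\cdot\lambda+\varphi(x_2)-\varphi(x_1).
\end{equation}
When $f=0$ this equals $b\cdot z_K(\lambda)$.

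The local Steiner formula states that
\begin{equation}\label{e:steiner}
\int_{\R^d\setminus K}F(\ell_K,\theta_K)\,dx=\sum_{j=0}^{d-1}\binom{d-1}{j}\int_0^\infty\!\!\int_{\Sd}F(t,\theta)\,t^{d-1-j}\,dS_j(\theta)\,dt,
\end{equation}
where the $S_j$ are the area measures of $K$. Here $S_0=d\theta$, and $S_1=h_K+\frac1{d-1}\Delta_{\Sd}h_K$ in the sense of distributions.

\subsection{Variation of the support function}
Let $h\in\cC^2(\Sd)$ be real, extended homogeneously of degree one. On $\Sd$ we have $\nabla h=h\theta+\nabla_\theta h$, where $\nabla_\theta$ is the spherical gradient. Let $A_h(\theta)$ be the restriction of the Hessian of $h$ to $\theta^\perp$. Then $h$ is a support function if $A_h\geq0$, and $\cK^r=\{h\in\cC^r:A_h>0\}$.

For $T>\|A_h\|_\infty$, the function $h+T$ is thus the support function of a body. By \eqref{e:normal}, each $x$ outside this body can be written uniquely as
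\[
x=\nabla h(\theta)+t\theta,\qquad t=:\ell_h(x)>T,\quad\theta=:\theta_h(x).
\]
For $h=h_K$ we recover $\ell_K$ and $\theta_K$. Differentiating gives $\dot x=\dot t\,\theta+(t+A_h)\dot\theta$, whence
\begin{equation}\label{e:coordinates}
dx=\det(t+A_h)\,dt\,d\theta,\qquad\nabla_x=\theta\,\partial_t+(t+A_h)^{-1}\nabla_\theta .
\end{equation}
If instead $x$ is fixed and $h$ moves with velocity $w$, the implicit function theorem gives $\nabla w+\dot t\,\theta+(t+A_h)\dot\theta=0$, that is,
\begin{equation}\label{e:variation}
\dot t=-w(\theta),\qquad\dot\theta=-(t+A_h)^{-1}\nabla_\theta w(\theta).
\end{equation}

\section{Mellin transforms}\label{s:mellin}

Write $\ell_\lambda=\ell(\gamma_\lambda)$ and $c_\lambda=\exp(i\int_{\gamma_\lambda}\beta)$. We shall find a polynomial $P(t)=\sum_{j=1}^dP_jt^{j-1}$ and constants $M,k$ such that
\begin{equation}\label{e:E}
\Big|\sum_\lambda c_\lambda\phi(\ell_\lambda/R)-\int_0^\infty\phi(t/R)P(t)\,dt\Big|\leq M\|\phi\|_{\cC^k}R^{\alpha}
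\end{equation}
for all $R\geq1$ and $\phi\in\cC_c^\infty((\frac12,2))$, with $\alpha$ as small as possible. Only large $R$ matters here. Fix a smooth function $\chi$ equal to $0$ near $(-\infty,\frac12]$ and to $1$ near $[1,\infty)$. The function $m(s)=\int\chi'(u)u^{-s}du$ is entire and $m(0)=1$.

\begin{lemm}\label{l:mellin}
If \eqref{e:E} holds, then for $R\geq1$
\begin{equation}\label{e:mellin}
\sum_\lambda c_\lambda\chi(\ell_\lambda/R)\ell_\lambda^{-s}=\sum_{j=1}^dP_jR^{j-s}\frac{m(s-j)}{s-j}+R^{\alpha-s}H_R(s),
\end{equation}
where $H_R$ is holomorphic on $\{\Re(s)>\alpha\}$. On each compact subset of this half-plane, $H_R$ has a bound depending only on $M$, $k$ and $\alpha$.
\end{lemm}

\begin{proof}
Let $\phi_s(u)=u^{-s}(\chi(u)-\chi(u/2))$, so that $\chi(t/R)t^{-s}=\sum_{n\geq0}(2^nR)^{-s}\phi_s(t/2^nR)$. Apply \eqref{e:E} to each term. The errors are entire in $s$ and bounded by $M\|\phi_s\|_{\cC^k}(2^nR)^{\alpha-\Re(s)}$, which is summable for $\Re(s)>\alpha$. For $\Re(s)>d$, the main terms add up to $\int\chi(t/R)t^{-s}P(t)dt$. An integration by parts turns this into the sum over $j$.
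\end{proof}

For $R=1$, the left side of \eqref{e:mellin} differs from $\zeta_\beta$ by a finite sum. Hence $\zeta_\beta-\sum_jP_j/(s-j)$ is holomorphic on $\{\Re(s)>\alpha\}$. Below we always have $P=0$ when $b\notin\Z^d$. When $\beta=0$, with the orientations of Definition~\ref{d:ortho}, the main term in \eqref{e:E} will be $(2\pi)^{-d}\int\phi(\ell_K/R)dx$ with $K=K_1-K_2$. This means that $P(t)=(2\pi)^{-d}\frac{d}{dt}\Vol(K+tB_d)$, which gives the announced residues.

For $U$ continuous with compact support, we set
\[
\cD(U):=\sum_{\lambda\in\Gamma}e^{ib\cdot\lambda}U(\lambda)-\frac{\mathbf 1_{b\in\Z^d}}{(2\pi)^d}\int_{\R^d}U\,dx.
\]
If $U$ is smooth and $\widehat U(\eta)=\int e^{-i\eta\cdot x}U(x)dx$, the Poisson formula gives
\begin{equation}\label{e:poisson}
\cD(U)=(2\pi)^{-d}\sum_{\eta\in\Z^d-b,\ \eta\neq0}\widehat U(\eta).
\end{equation}

\section{Arbitrary convex sets and proof of Theorem~\ref{t:convex}}\label{s:convex}

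The following property of convex functions replaces smoothness.

\begin{lemm}\label{l:oscillation}
Let $v:\R^d\to\R$ be convex and Lipschitz, and let $\rho>0$. Denote by $o_v(\lambda)$ the diameter of $\bigcup_{|x-\lambda|\leq\rho}\partial v(x)$. Then, for $R\geq1$,
\[
\sum_{\lambda\in\Gamma\cap[-R,R]^d}o_v(\lambda)\leq C_{d,\rho}\operatorname{Lip}(v)R^{d-1}.
\]
\end{lemm}

\begin{proof}
Fix $L\in2\pi\Z$ with $L\geq2\rho\sqrt d$ and put
\[
D(\lambda)=\sum_{i=1}^d\big(v(\lambda+Le_i)+v(\lambda-Le_i)-2v(\lambda)\big).
\]
Subtract from $v$ a supporting affine function at $\lambda$. The difference is convex, nonnegative, and at most $D(\lambda)$ at the points $\lambda\pm Le_i$. It is therefore at most $D(\lambda)$ on their convex hull, which contains the ball $B(\lambda,2\rho)$. Its subgradients on $B(\lambda,\rho)$ thus have norm at most $D(\lambda)/\rho$, and $o_v(\lambda)\leq2D(\lambda)/\rho$. The $i$th term of $D$ telescopes along each of the $\cO(R^{d-1})$ lattice lines parallel to $e_i$, and each line contributes $\cO(L^2\operatorname{Lip}(v))$.
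\end{proof}

By Lemma~\ref{l:mellin}, the next statement implies Theorem~\ref{t:convex}.

\begin{prop}\label{p:convex}
Estimate \eqref{e:E} holds with $\alpha=d-3$ if $\beta=0$, and with $\alpha=d-1$ in general. The constants are uniform for $K_1,K_2$ contained in a fixed ball.
\end{prop}

\begin{proof}
Let $K=K_1-K_2$ and $Q_\lambda=\lambda+[-\pi,\pi]^d$. We use Lemma~\ref{l:oscillation} with a fixed $\rho\geq3\pi\sqrt d$ such that $K\subset B(0,\rho)$. Only points with $|x|,|\lambda|\leq CR$ contribute below, and we normalize $\|\phi\|_{\cC^k}=1$ with $k$ large.

\emph{The case $\beta=0$.} The function
\[
v(x)=\tfrac12\big(|x|^2-\ell_K(x)^2\big)=\max_{y\in K}\big(x\cdot y-\tfrac12|y|^2\big)
\]
is convex and $\cC^1$, with bounded gradient $p_K$. Write $\phi(t)=\Phi(t^2)$ and $U(x)=\phi(\ell_K(x)/R)-\phi(|x|/R)$. With $E_j(x)=\Phi^{(j)}(\ell_K^2/R^2)-\Phi^{(j)}(|x|^2/R^2)$, we have $U=E_0$ and
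\[
\nabla E_j=2R^{-2}\big(xE_{j+1}-\Phi^{(j+1)}(\ell_K^2/R^2)\,\nabla v\big).
\]
Since $v=\cO(R)$, we have $E_1,E_2=\cO(R^{-1})$, and then $\nabla E_1=\cO(R^{-2})$. Hence both $xE_1$ and $\Phi'(\ell_K^2/R^2)$ have derivative $\cO(R^{-1})$. It follows that $\nabla U$ oscillates by $\cO(R^{-3}+R^{-2}o_v(\lambda))$ on $Q_\lambda$. As $x-\lambda$ has mean zero on $Q_\lambda$,
\[
U(\lambda)-(2\pi)^{-d}\int_{Q_\lambda}U\,dx=\cO\big(R^{-3}+R^{-2}o_v(\lambda)\big).
\]
Lemma~\ref{l:oscillation} gives $\cD(U)=\cO(R^{d-3})$. Finally, $\cD(\phi(|\cdot|/R))=\cO(R^{d-k})$ by \eqref{e:poisson}.

\emph{The general case.} Choose Borel selections $x_1(x)\in\partial h_{K_1}(x)$ and $-x_2(x)\in\partial h_{-K_2}(x)$, homogeneous of degree $0$. Put
\[
a(x)=e^{i\varphi(x_2(x))-i\varphi(x_1(x))},\qquad a_\lambda=(2\pi)^{-d}\int_{Q_\lambda}a(x)\phi(|x|/R)\,dx,
\]
and $\eps_\lambda=R^{-1}+o_{h_{K_1}}(\lambda)+o_{h_{-K_2}}(\lambda)$. The endpoints of $\gamma_\lambda$ are given by subgradients at the point $z_K(\lambda)$, which lies in $B(\lambda,\rho)$, as do $Q_\lambda$ and $Q_{\lambda+2\pi e_j}$. By \eqref{e:holonomy},
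\[
c_\lambda\phi(\ell_\lambda/R)=e^{ib\cdot\lambda}a_\lambda+\cO(\eps_\lambda),\qquad a_{\lambda+2\pi e_j}=a_\lambda+\cO(\eps_\lambda).
\]
These errors add up to $\cO(R^{d-1})$, so it remains to evaluate $\Sigma=\sum e^{ib\cdot\lambda}a_\lambda$. If $b\in\Z^d$, then $\Sigma=\int\phi(t/R)P(t)dt$ with $P(t)=(2\pi)^{-d}t^{d-1}\int_{\Sd}a\,d\theta$. If some $b_j\notin\Z$, shifting $\lambda$ by $2\pi e_j$ gives $\Sigma=e^{2\pi ib_j}\Sigma+\cO(R^{d-1})$, so $\Sigma=\cO(R^{d-1})$.
\end{proof}

\section{Oscillatory integrals and proof of Theorem~\ref{t:finite}}\label{s:finite}

\subsection{A single angular frequency}
We consider smooth functions depending on two parameters $R,\Lambda\geq1$. We call $u$ on $(R/2,2R)\times\Sd$ a \emph{symbol}, and we call $h$ on $\Sd$ \emph{adapted}, if for all $j,k\geq0$
\[
|\partial_t^j\nabla_\theta^ku|\leq C_{j,k}R^{-j}\Lambda^k,\qquad\|h\|_{\cC^{k+2}}\leq C_k\Lambda^k,
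\]
with constants independent of $R$ and $\Lambda$. Products of symbols are symbols.

\begin{prop}\label{p:frequency}
Let $h$ be adapted, let $u$ be a compactly supported symbol, and let $U=u(\ell_h,\theta_h)$. For every integer $N\geq d$ and all large $R$,
\[
|\cD(U)|\leq C\,B(\Lambda),\qquad B(\Lambda):=\begin{cases}R^{d-1}(\Lambda/R)^N&\text{if }\Lambda\leq R,\\ \min\{\Lambda^{d-1},R^d\}&\text{if }\Lambda\geq R.\end{cases}
\]
The constant $C$ and the threshold for $R$ involve only finitely many of the $C_{j,k}$ and $C_k$. They are locally uniform in $b\in\R^d\setminus\Z^d$.
\end{prop}

\begin{proof}
For $R\geq4\|A_h\|_\infty$, the quantities $R(t+A_h)^{-1}$ and $R^{1-d}\det(t+A_h)$ are symbols. By \eqref{e:coordinates} and induction on the multi-index $\nu$, we have $\partial_x^\nu U=(\Lambda/R)^{|\nu|}u_\nu(\ell_h,\theta_h)$ with $u_\nu$ a compactly supported symbol. Thus
\[
(i\eta)^\nu\widehat U(\eta)=\Big(\frac\Lambda R\Big)^{|\nu|}\int_{\Sd}e^{-i\eta\cdot\nabla h(\theta)}\int e^{-it\eta\cdot\theta}u_\nu(t,\theta)\det(t+A_h)\,dt\,d\theta .
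\]
Integrating by parts twice in $t$, we bound the inner integral by $CR^d(1+R|\eta\cdot\theta|)^{-2}$. The integral of this bound over $\Sd$ is $\cO(R^{d-1}/|\eta|)$. Taking $|\nu|=0$ and $|\nu|=N$, we get
\[
|\widehat U(\eta)|\leq CR^{d-1}|\eta|^{-1}\big(1+R|\eta|/\Lambda\big)^{-N}.
\]
Summation in \eqref{e:poisson} gives $\cO(R^{d-1}(\Lambda/R)^N)$ if $\Lambda\leq R$, and $\cO(R^{d-1}(\Lambda/R)^{d-1})$ if $\Lambda\geq R$. The bound $\cO(R^d)$ is immediate from the definition of $\cD$.
\end{proof}

For $0<\rho<N$ and $R\geq2$, we have
\begin{equation}\label{e:dyadic}
\sum_{\Lambda=1,2,4,\dots}\Lambda^{-\rho}B(\Lambda)\leq CR^{d-\mu(\rho)}\log R .
\end{equation}
Indeed, the terms increase geometrically up to $\Lambda=R$, where their size is $R^{d-1-\rho}$. They decrease geometrically after $\Lambda=R^{d/(d-1)}$, where their size is $R^{d-\rho d/(d-1)}$. The $\cO(\log R)$ terms in between are monotone.

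\subsection{Summation over the frequencies}
By Lemma~\ref{l:mellin}, the next statement implies Theorem~\ref{t:finite}.

\begin{prop}\label{p:finite}
Let $2\leq r<\infty$ and let $\sigma$ be as in Theorem~\ref{t:finite}. Then \eqref{e:E} holds for every $\alpha>\sigma$. The constants are uniform for $h_{K_1},h_{K_2}$ bounded in $\cC^r(\Sd)$, and locally uniform in $b\notin\Z^d$.
\end{prop}

\begin{proof}
A choice of orientations is a pair of signs $(\eps_1,\eps_2)$, and Definition~\ref{d:ortho} corresponds to $(+,-)$. An orthogeodesic of direction $\theta$ has endpoints $x_i(\theta)=\nabla h_{K_i}(\eps_i\theta)$. Put
\[
h(\theta)=\eps_1h_{K_1}(\eps_1\theta)-\eps_2h_{K_2}(\eps_2\theta),\qquad a(\theta)=e^{i\varphi(x_2(\theta))-i\varphi(x_1(\theta))}.
\]
Then $h\in\cC^r$, $a\in\cC^{r-1}$ and $\nabla h=x_1-x_2$. Long orthogeodesics thus correspond to the solutions of $\lambda=\nabla h(\theta)+t\theta$. By \eqref{e:holonomy} and \eqref{e:coordinates}, the left side of \eqref{e:E} is $|\cD(U)|$, where
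\[
U=a(\theta_h)\phi(\ell_h/R),\qquad P(t)=\frac{\mathbf 1_{b\in\Z^d}}{(2\pi)^d}\int_{\Sd}a\,\det(t+A_h)\,d\theta .
\]

Mollifying in charts with a kernel having enough vanishing moments, we approximate any $g\in\cC^\rho(\Sd)$ by smooth functions $g_\Lambda$, $\Lambda=1,2,4,\dots$, which converge to $g$ in $\cC^{\lfloor\rho\rfloor}$ and satisfy
\[
\|g_\Lambda\|_{\cC^k}\leq C_k\Lambda^{\max\{0,k-\rho\}}\|g\|_{\cC^\rho},\qquad\|g_{2\Lambda}-g_\Lambda\|_{\cC^k}\leq C_k\Lambda^{k-\rho}\|g\|_{\cC^\rho}\qquad(k\geq0).
\]
We apply this to $h$ and to $a$, with $a_\Lambda=1$ if $\beta=0$. Let $U_\Lambda$ be defined like $U$ from $(h_\Lambda,a_\Lambda)$. For fixed $R$, the $U_\Lambda$ converge uniformly to $U$ and have supports in a fixed ball. Therefore
\[
\cD(U)=\cD(U_1)+\sum_\Lambda\cD(U_{2\Lambda}-U_\Lambda),
\]
and $\cD(U_1)=\cO(R^{d-1-N})$ by Proposition~\ref{p:frequency}.

Let $w=h_{2\Lambda}-h_\Lambda$, and for $\tau\in[0,1]$ let $h^\tau=h_\Lambda+\tau w$ and $a^\tau=a_\Lambda+\tau(a_{2\Lambda}-a_\Lambda)$. By \eqref{e:variation}, $U_{2\Lambda}-U_\Lambda=\int_0^1u^\tau(\ell_{h^\tau},\theta_{h^\tau})d\tau$, where
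\[
u^\tau=\Big(a_{2\Lambda}-a_\Lambda-\nabla_\theta a^\tau\cdot(t+A_{h^\tau})^{-1}\nabla_\theta w\Big)\phi(t/R)-R^{-1}a^\tau w\,\phi'(t/R).
\]
Since $r\geq2$, the function $h^\tau$ is adapted and $a^\tau$, $\nabla_\theta a^\tau$ are symbols. So are $\Lambda^rw$, $\Lambda^{r-1}\nabla_\theta w$ and $\Lambda^{r-1}(a_{2\Lambda}-a_\Lambda)$. Hence $\Lambda^{r-1}u^\tau$ is a symbol. If $\beta=0$, only the last term of $u^\tau$ remains, and $R\Lambda^ru^\tau$ is a symbol. Proposition~\ref{p:frequency} and \eqref{e:dyadic}, with $N$ large, give
\[
\cD(U)=\cO\big(R^{d-\mu(r-1)}\log R\big),\qquad\text{and}\qquad\cD(U)=\cO\big(R^{d-1-\mu(r)}\log R\big)\ \text{ if }\beta=0.
\]
Only finitely many derivatives of $\phi$ were used, and $\cD(U)$ is linear in $\phi$. This proves \eqref{e:E}.
\end{proof}

\section{Natural boundaries and proof of Theorem~\ref{t:boundary}}\label{s:boundary}

In this section $\beta=b_1dx_1$, so that $b=b_1e_1$, and $(\cX,\sigma)$ is as in Theorem~\ref{t:boundary}. Up to an entire function, $\zeta_\beta(K,\{0\},s)$ equals
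\[
Z(K,s):=\sum_{\lambda\in\Gamma\setminus K}\chi(\ell_K(\lambda))\,e^{ib\cdot z_K(\lambda)}\,\ell_K(\lambda)^{-s},
\]
which is continuous in $K$ for $\Re(s)>d$. Let $\Pi(s)=\prod_{j=1}^d(s-j)$.

\subsection{A criterion}

\begin{lemm}\label{l:criterion}
Suppose that, for each nonempty bounded open set $\cU\subset\cX$, there are a real number $s_1>\sigma$ and, for all large $R$, sets $K,K'\in\cU$ depending on $R$ such that:
\begin{itemize}
\item[(a)] $\|h_{K'}-h_K\|_\infty<\frac12$, and $z_{K'}(\lambda)=z_K(\lambda)$ for all $\lambda\in\Gamma$ with $0<\ell_K(\lambda)<3R$;
\item[(b)] $G_R(s):=R^{s-\sigma}\Pi(s)\big(Z(K',s)-Z(K,s)\big)$ does not tend to $0$ at $s=s_1$ as $R\to\infty$.
\end{itemize}
Then the conclusion of Theorem~\ref{t:boundary} holds.
\end{lemm}

\begin{proof}
Let $D$ be an open disc with rational radius and center in $\sigma+i\mathbb Q$, and let $M$ be an integer. Let $\mathcal F_{D,M}$ be the set of $K\in\cX$ for which $\Pi Z(K,\cdot)$ extends holomorphically to $D\cup\{\Re(s)>\sigma\}$, with modulus at most $M$ on $D$. If $Z(K,\cdot)$ extends meromorphically near a point of the line, then $K$ belongs to one of these countably many sets. They are closed, by Vitali's theorem and the uniformity in Lemma~\ref{l:mellin} and Propositions~\ref{p:convex} and~\ref{p:finite}. By Baire's theorem, it suffices to show that they have empty interior.

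Suppose that $\cU\subset\mathcal F_{D,M}$, take $K,K'$ as in the statement, and let $\eps>0$ be small. Let $P,\widetilde P$ be their polynomials in \eqref{e:E}, with $\alpha=\sigma+\eps$. By (a), the lattice sums in \eqref{e:E} at scale $R$ are the same for $K$ and $K'$. Choosing $\phi$ with $\int\phi(u)u^{l-1}du=\delta_{jl}$ for $1\leq l\leq d$, we find
\[
(\widetilde P_j-P_j)R^j=\cO(R^{\sigma+\eps}).
\]
By (a) again, $Z(K',s)-Z(K,s)$ is the difference of the two series \eqref{e:mellin} at scale $R$. Hence $G_R=\cO(R^\eps)$ on compact subsets of $\{\Re(s)>\sigma+\eps\}$. On $D$ we have $|G_R(s)|\leq2MR^{\Re(s)-\sigma}$.

Fix, independently of $\eps$, a bounded connected open set $\Omega$ with closure in $D\cup\{\Re(s)>\sigma\}$, containing $s_1$ and a closed disc $D_0\subset\{\Re(s)\leq\sigma-\kappa\}$ for some $\kappa>0$. For small $\eps$, the set $\overline\Omega\cap\{\Re(s)\leq\sigma+2\eps\}$ lies in $D$. So $G_R=\cO(R^{2\eps})$ on $\Omega$, and $G_R=\cO(R^{-\kappa})$ on $D_0$. By the two-constants theorem, there is $\vartheta\in(0,1)$, depending only on $\Omega$, $D_0$ and $s_1$, such that
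\[
|G_R(s_1)|\leq\Big(\sup_{D_0}|G_R|\Big)^{\vartheta}\Big(\sup_\Omega|G_R|\Big)^{1-\vartheta}=\cO(R^{2\eps-\kappa\vartheta}).
\]
For $2\eps<\kappa\vartheta$, this contradicts (b).
\end{proof}

When $b_1=0$ we take $s_1=d-1$. By \eqref{e:steiner}, the residue of $Z(K,\cdot)$ at this point is $(2\pi)^{-d}(d-1)\int h_K\,d\theta$. Hence (b) holds as soon as
\begin{equation}\label{e:width}
\int_{\Sd}(h_{K'}-h_K)\,d\theta\geq cR^{\sigma-d+1}.
\end{equation}
When $b_1\neq0$ we take $s_1>d$, and in $\cK^r$ we use the following linearization.

\begin{lemm}\label{l:linear}
Let $b_1\neq0$ and $s>d$. Let $K,K'$ stay in a bounded subset of $\cK^r$, and write $\ell_\lambda,\theta_\lambda,c_\lambda$ for the lengths, directions and weights associated with $K$. Suppose that $w=h_{K'}-h_K$ satisfies $\|w\|_{\cC^k}=\cO(\delta^{r-k})$ for $k\leq2$, where $\delta=\cO(1/R)$, and that $\theta_\lambda\notin\supp w$ when $0<\ell_\lambda<3R$. Then, for large $R$,
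\[
Z(K',s)-Z(K,s)=-ib_1\sum_{\theta_\lambda\in\supp w}c_\lambda\ell_\lambda^{-s}\Big(\partial_1w(\theta_\lambda)+\cO(\delta^{r-1}/R)\Big).
\]
\end{lemm}

\begin{proof}
By \eqref{e:local}, only the terms with $\theta_\lambda\in\supp w$ change. For these terms, \eqref{e:variation} along the path $h_K+\tau w$ gives $\dot\theta=\cO(\delta^{r-1}/R)$ and $\frac{d}{d\tau}(t\theta)=-\nabla w(\theta)+\cO(\delta^{r-1}/R)$. As $\|w\|_{\cC^2}=\cO(1)$, we obtain
\[
z_{K'}(\lambda)=z_K(\lambda)-\nabla w(\theta_\lambda)+\cO(\delta^{r-1}/R),\qquad\ell_{K'}(\lambda)=\ell_\lambda+\cO(\delta^r).
\]
It remains to expand the exponential, using $\delta^{2r-2}=\cO(\delta^{r-1}/R)$.
\end{proof}

We now fix $\cU$, and a smooth even function $\psi\geq0$ supported in $(-1,1)$ and equal to $1$ near $0$.

\subsection{Perturbations in a band}
This paragraph treats $\cX=\cK$, with the convention $r=1$, and the cases of $\cX=\cK^r$ in which the minimum defining $\mu$ is attained by its first term. Thus
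\[
\sigma=d-2-r\ \text{ if }b_1=0,\qquad\sigma=d-r\ \text{ if }b_1\neq0.
\]

Choose $K_0\in\cU$ whose support function $h_0$ is $\cC^2$ with $A_{h_0}>0$. After a small translation, $\partial_1h_0(e_2)\notin\pi\Z$. For $n\in\Z$, put $q_n=2\pi n-\partial_1h_0$. Then $|q_n(e_2)|$ is positive and is minimal for a single $n=n_0$. Take $\tau>0$ small, and a neighborhood $W\subset\Sd$ of $e_2$ on which $|\partial_1h_0-\partial_1h_0(e_2)|\leq\tau$. We may assume that, on $W$ and for some $\kappa<1$,
\begin{equation}\label{e:tau}
|b_1|\tau\leq\tfrac14,\qquad|q_n|\geq3\tau\ \text{ for all }n,\qquad|q_{n_0}|\leq\kappa(|q_n|-\tau)\ \text{ for }n\neq n_0.
\end{equation}
Let $g\in\cC_c^\infty(W,[0,1])$ with $g(e_2)=1$, and let $\delta=\tau/(3R)$. Define $K,K'$ by
\[
\begin{array}{lll}
h_K=h_0+\tau|\theta_1|,\quad&h_{K'}=h_0+\tau\max\{|\theta_1|,\delta g\}&\text{ if }\cX=\cK,\\[1mm]
h_K=h_0,&h_{K'}=h_0+\eps\delta^r\psi(\theta_1/\delta)g&\text{ if }\cX=\cK^r.
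\end{array}
\]
In the first case $K=K_0+[-\tau,\tau]e_1$, and for large $R$ the function $h_{K'}$ is the maximum of the support functions $h_K$ and $h_0+\tau\delta g$. In the second case $\|h_{K'}-h_K\|_{\cC^r}\leq C\eps$. So $K,K'\in\cU$ for fixed small $\tau,\eps$ and all large $R$.

In both cases $h_{K'}-h_K$ is supported in the band $\mathcal B=\{\theta\in\supp g:|\theta_1|\leq\delta\}$. Suppose that $\theta=\theta_K(\lambda)\in\mathcal B$ and $\lambda_1=2\pi n$. The first coordinate of \eqref{e:normal} gives $|q_n(\theta)|\leq\tau+\delta\ell_K(\lambda)$, so $\ell_K(\lambda)\geq6R$ by \eqref{e:tau}. With \eqref{e:local}, this proves (a). Moreover $\int(h_{K'}-h_K)\,d\theta\geq c\delta^{r+1}$. This is \eqref{e:width}, and it settles the case $b_1=0$.

Let now $b_1\neq0$ and $s>d$. We compute
\[
L(s):=\lim_{\delta\to0}\delta^{d-r-s}\big(Z(K',s)-Z(K,s)\big).
\]
Only the $\lambda$ with $\theta_K(\lambda)\in\mathcal B$ contribute to the difference, each by $\cO(\delta^{r-1}\ell_\lambda^{-s})$. For $T\geq R$, there are $\cO(\delta T^d)$ of them with $\ell_\lambda\leq T$, since they satisfy $|\lambda_1|\leq C\delta T$. So those with $\ell_\lambda>C_1R$ contribute $\cO(C_1^{d-s})$ to the normalized difference, uniformly in $\delta$. For the others, write
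\[
\lambda=2\pi ne_1+\delta^{-1}\rho\,\omega,\qquad\omega\in S':=\Sd\cap e_1^\perp .
\]
Then $n$, $\rho$ and $1/\rho$ are bounded, and for both $K$ and $K'$ the direction is $\omega+\cO(\delta)$ and the length is $\rho/\delta+\cO(1)$. For each $n$, we thus have a Riemann sum of mesh $2\pi\delta$ in the variable $\rho\omega\in e_1^\perp$. Below, $\varsigma_n=\sgn q_n$ and $c(s)$ denotes a nonzero constant.

If $\cX=\cK^r$, then $\ell_\lambda\theta_1=q_n(\theta)$ and $\partial_1w=\eps\delta^{r-1}\psi'(\theta_1/\delta)g+\cO(\delta^r)$. Lemma~\ref{l:linear} yields
\begin{align}
L(s)&=\frac{-ib_1\eps}{(2\pi)^{d-1}}\sum_n\int_{S'}g\,e^{ib_1q_n}\int_0^\infty\psi'(q_n/\rho)\rho^{d-2-s}d\rho\,d\omega\nonumber\\
&=c(s)\int_{S'}g\sum_n\varsigma_ne^{ib_1q_n}|q_n|^{d-1-s}\,d\omega,\label{e:L1}
\end{align}
because $\int_0^\infty\psi'(u)u^{s-d}du=(d-s)\int_0^\infty\psi(u)u^{s-d-1}du\neq0$.

If $\cX=\cK$, recall that the subdifferential of a maximum is the convex hull of the active gradients. For $K'$, the first coordinate of \eqref{e:normal} therefore reads $t\theta_1=q_n(\theta)-\tau\xi+\cO(\delta)$ with $|\xi|\leq1$. For $\theta\in W$, this forces $\sgn\theta_1=\varsigma_n$. Moreover, $\xi=0$ if $|\theta_1|<\delta g$, $\xi=\varsigma_n$ if $|\theta_1|>\delta g$, and $\xi$ lies between these two values otherwise. Hence $t\theta_1=\varsigma_nu_n(\rho g)+\cO(\delta)$, where $u_n(y)$ is the point of $[|q_n|-\tau,|q_n|]$ nearest to $y$, and $g,q_n$ are evaluated at $\omega$. For $K$, the same holds with $g=0$. Integrating by parts in $\rho$, we get
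\begin{align}
L(s)&=\frac1{(2\pi)^{d-1}}\sum_n\int_{S'\cap W}\int_0^\infty\big(e^{ib_1\varsigma_nu_n(\rho g)}-e^{ib_1\varsigma_nu_n(0)}\big)\rho^{d-2-s}d\rho\,d\omega\nonumber\\
&=c(s)\int_{S'\cap W}g^{s-d+1}\sum_n\varsigma_n\int_{|q_n|-\tau}^{|q_n|}e^{ib_1\varsigma_nu}u^{d-1-s}du\,d\omega.\label{e:L2}
\end{align}

By \eqref{e:tau}, the sums over $n$ in \eqref{e:L1} and \eqref{e:L2} are equivalent to their term $n=n_0$ as $s\to+\infty$, uniformly on $W$. The argument of this term stays within $\frac12$ of a constant. Hence $L(s_1)\neq0$ for $s_1$ large, which proves (b).

\subsection{Perturbations in small caps}
It remains to treat $\cX=\cK^r$ with
\[
\sigma=d-1-\frac{rd}{d-1}\ \text{ if }b_1=0,\qquad\sigma=d-\frac{(r-1)d}{d-1}\ \text{ if }b_1\neq0.
\]
In both cases $h_{K'}=h_K+w$, where $w$ is a sum of bumps with disjoint supports and $\|w\|_{\cC^k}\leq C_k\eps\delta^{r-k}$ for all $k$. By interpolation $\|w\|_{\cC^r}\leq C\eps$, so $K'\in\cU$ for a fixed small $\eps$.

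\emph{The case $b_1=0$.} Fix $K\in\cU$. There are $\cO(R^d)$ directions $\theta_\lambda$ with $\ell_\lambda<3R$. If $\delta=c_1R^{-d/(d-1)}$ with $c_1$ small, we can thus find at least $c\delta^{1-d}$ disjoint caps of radius $\delta$, with centers $\theta^j$, that contain none of them. Put $w=\eps\delta^r\sum_j\psi(|\theta-\theta^j|/\delta)$. Then (a) follows from \eqref{e:local}, and $\int w\,d\theta\geq c\delta^r$ is \eqref{e:width}.

\emph{The case $b_1\neq0$.} Fix $K_0\in\cU$ and a small closed ball $\mathsf B$ such that $K_0-y\in\cU$ for $y\in\mathsf B$. Let $R'=C_1R$ and $\delta=c_1R'^{-d/(d-1)}$, with $C_1\geq4$ and $c_1$ to be chosen. For $K=K_0-y$, consider the $\lambda$ with $3R\leq\ell_\lambda\leq4R$ and $|\theta_\lambda\cdot e_1|\leq\frac12$. There are at least $c_2R^d$ of them. Call such a point \emph{isolated} if no $\lambda'\neq\lambda$ satisfies $0<\ell_{\lambda'}\leq R'$ and $|\theta_{\lambda'}-\theta_\lambda|\leq2\delta$.

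If $\lambda$ is not isolated, then by \eqref{e:normal} the vector $v=\lambda'-\lambda$ has norm $\cO(R')$ and lies within $\cO(R'\delta)$ of the line $\R\theta_\lambda$. For given $v$, this confines $\theta_\lambda=\theta_{K_0}(\lambda+y)$ to a set of measure $\cO((R'\delta/|v|)^{d-1})$. By \eqref{e:coordinates}, it confines $\lambda+y$ to a set of volume $\cO(R^d(R'\delta/|v|)^{d-1})$. The mean over $y\in\mathsf B$ of the number of nonisolated points is therefore at most
\[
CR^d(R'\delta)^{d-1}\sum_{v\in\Gamma,\ 0<|v|\leq CR'}|v|^{1-d}\leq C'c_1^{d-1}R^d .
\]
We fix $c_1$ small, independently of $C_1$, and choose $y$ for which at least $c_2R^d/2$ points are isolated. Put
\[
w(\theta)=\eps\delta^{r-1}\sum_{\lambda\text{ isolated}}\pm\,\big((\theta-\theta_\lambda)\cdot e_1\big)\,\psi\big(|\theta-\theta_\lambda|/\delta\big).
\]
The supports are disjoint, and (a) follows from \eqref{e:local}.

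We apply Lemma~\ref{l:linear} with $s=d+1$. At an isolated point, $\partial_1w(\theta_\lambda)=\pm\eps\delta^{r-1}(1-(\theta_\lambda\cdot e_1)^2)$. For any complex numbers $a_\lambda$, there are signs with $|\sum\pm a_\lambda|\geq\frac12\sum|a_\lambda|$. So we can make the isolated points contribute at least $c\eps\delta^{r-1}/R$ in modulus. The other points with $\theta_\lambda\in\supp w$ have $\ell_\lambda>R'$, and they contribute at most $C\eps\delta^{r-1}/R'$. Here $c$ and $C$ do not depend on $C_1$. The remainders contribute $\cO(\delta^{r-1}/R^2)$. With $C_1$ fixed and large, we obtain
\[
|Z(K',d+1)-Z(K,d+1)|\geq c'\delta^{r-1}/R=c''R^{\sigma-d-1}
\]
for large $R$. This is (b), and Theorem~\ref{t:boundary} is proved.\qed

\section{Area measures and proof of Theorem~\ref{t:converse}}\label{s:converse}

The implication $(1)\Rightarrow(2)$ follows from the uniformity in Proposition~\ref{p:finite} and Lemma~\ref{l:mellin}. Assume (2). The Taylor coefficients of the zeta function at $s=d+1$ are Borel functions of $(y,b)$, so its extension is also Borel. We may thus define
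\[
I(b,s):=\int_{[0,2\pi)^d}\zeta_{b\cdot dx}(K,\{y\},s)\,dy,
\]
which is entire in $s$ and locally bounded for $b\notin\Z^d$. Since $z_{K-y}(\lambda)=z_K(\lambda+y)$, formula \eqref{e:steiner} gives, for $\Re(s)>d$,
\begin{equation}\label{e:average}
I(b,s)=\sum_{j=0}^{d-1}\binom{d-1}{j}\int_{T_0}^\infty\!\!\int_{\Sd}e^{itb\cdot\theta}\,t^{d-1-j-s}\,dS_j(\theta)\,dt .
\end{equation}

Let $Y$ be a spherical harmonic of degree $n\geq d$ with $\|Y\|_{L^2}=1$, and let $\nu=n+\frac d2-1$. We use the classical formulas \cite[Ch.~IV]{SW71}, \cite[\S13.24]{Wat44}
\[
\int_{\Sd}e^{iu\omega\cdot\theta}Y(\omega)\,d\omega=(2\pi)^{\frac d2}i^nu^{1-\frac d2}J_\nu(u)Y(\theta),\qquad
\int_0^\infty u^{a-1}J_\nu(u)\,du=\frac{2^{a-1}\Gamma(\frac{\nu+a}2)}{\Gamma(\frac{\nu-a}2+1)},
\]
where $-\nu<\Re(a)<\frac12$ and $\Gamma(\cdot)$ is Euler's function. Take $b=\rho\omega$ in \eqref{e:average}, with $\rho\in[\frac14,\frac12]$, and integrate against $Y(\omega)$. Let $I_0(\rho,s)$ be the same expression with $t$ ranging over $(0,T_0)$, the integral in $\omega$ being taken first. As $u^{1-d/2}J_\nu(u)=\cO(u^n)$, the function $I_0$ is holomorphic for $\Re(s)<n+1$. For $d<\Re(s)<n+1$, we find
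\begin{multline*}
\int_{\Sd}I(\rho\omega,s)Y(\omega)\,d\omega+I_0(\rho,s)\\
=(2\pi)^{\frac d2}i^n\sum_{j=0}^{d-1}\binom{d-1}{j}2^{\frac d2-j-s}\rho^{s+j-d}\,\frac{\Gamma(\frac{n+d-j-s}2)}{\Gamma(\frac{n+j+s}2)}\int_{\Sd}Y\,dS_j .
\end{multline*}
By analytic continuation, this identity holds at $s=-N$ for every $N\geq0$.

At that point, the left side is bounded uniformly in $n$, $Y$ and $\rho$. For the first term this is assumption (2). For the second, it follows from $\|Y\|_{L^1}\leq C$ and $d-1-j+N\geq0$. The $d$ powers of $\rho$ on the right side are linearly independent on $[\frac14,\frac12]$, so each of their coefficients is bounded as well. For $j=1$, Stirling's formula then gives, for large $n$,
\[
\Big|\Big(1-\frac{n(n+d-2)}{d-1}\Big)\int_{\Sd}Yh_K\,d\theta\Big|=\Big|\int_{\Sd}Y\,dS_1\Big|\leq C_Nn^{1-\frac d2-N}.
\]
The $L^2$ norms of the spherical harmonic components of $h_K$ thus decay faster than any power of $n$. Hence $h_K$ is smooth.

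Finally, suppose that $\partial K$ is $\cC^2$ and that $h_K$ is smooth. The Gauss map $\mathbf n$ of $\partial K$ is $\cC^1$ and satisfies $\nabla h_K\circ\mathbf n=\operatorname{Id}$. So $d\mathbf n$ is invertible, the curvature is positive, and $\nabla h_K$ is a smooth embedding of $\Sd$ onto $\partial K$. Conversely, a smooth boundary of positive curvature has a smooth support function \cite[\S2.5]{Sch14}.\qed

\begin{thebibliography}{DGLR25}

\bibitem[BCC10]{BCC10} L.~Brandolini, C.~Choirat, L.~Colzani, G.~Gigante, R.~Seri and G.~Travaglini, \emph{Quadrature rules and distribution of points on manifolds}, arXiv:1012.5409.

\bibitem[DGLR25]{DGLR25} N.~V.~Dang, Y.~Guedes Bonthonneau, M.~L\'eautaud and G.~Rivi\`ere, \emph{Poincar\'e series for analytic convex bodies}, arXiv:2509.11652.

\bibitem[DLR22]{DLR22} N.~V.~Dang, M.~L\'eautaud and G.~Rivi\`ere, \emph{Length orthospectrum of convex bodies on flat tori}, arXiv:2207.05410.

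\bibitem[DLR23]{DLR23} N.~V.~Dang, M.~L\'eautaud and G.~Rivi\`ere, \emph{Length orthospectrum and the correlation function on flat tori}, arXiv:2302.04512.

\bibitem[DI04]{DI04} W.~Duke and \"O.~Imamo\=glu, \emph{Lattice points in cones and Dirichlet series}, Int. Math. Res. Not. (2004).

\bibitem[KLS26]{KLS26} N.~Kalinin, E.~Lupercio and M.~Shkolnikov, \emph{Residues of a tropical zeta function for convex domains}, arXiv:2604.21709.

\bibitem[Kol05]{Kol05} A.~Koldobsky, \emph{Fourier analysis in convex geometry}, American Mathematical Society, 2005.

\bibitem[Sch14]{Sch14} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem[SW71]{SW71} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem[Wat44]{Wat44} G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}, second edition, Cambridge University Press, 1944.

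\end{thebibliography}

\end{document}
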